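\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\pa{\partial}
\def\Ent{{\rm Ent}}

\begin{document}

\title[The sum of all reciprocal Neumann eigenvalues]{An inequality for the sum of all reciprocal Neumann eigenvalues of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the regularized trace of the inverse Neumann Laplacian of a bounded planar domain with smooth boundary and any number of holes. We prove that the disc is the only minimizer among domains of given area. The same bound is obtained for domains in simply connected surfaces of non-positive curvature.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded connected planar domain of area $|\Omega|$ with $C^\infty$-smooth boundary. The number of boundary curves is arbitrary. The {\it Neumann spectrum}
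$$
0=\mu_0(\Omega)<\mu_1(\Omega)\leq\mu_2(\Omega)\leq\dots
$$
consists of the eigenvalues of the problem $-\Delta u=\mu u$ in $\Omega$, $\pa u/\pa n=0$ on $\pa\Omega$, counted with multiplicity. We write $\D$ for the open unit disc and $\Omega^*$ for a disc of area $|\Omega|$.

The basic question on sums of reciprocal eigenvalues is whether
\begin{equation}
\sum_{j=1}^n\frac1{\mu_j(\Omega)}\geq\sum_{j=1}^n\frac1{\mu_j(\Omega^*)}.
\label{1.1}
\end{equation}
Szeg\H{o} \cite{Sz} proved this for $n=1,2$ and simply connected $\Omega$ by conformal transplantation. Weinberger \cite{We} removed the topological assumption for $n=1$. Its removal for $n=2$ is the planar case of a conjecture of Ashbaugh and Benguria \cite{AB}, which was proved only recently by He, Li and Tang \cite{HLT}. Longer sums have been studied by conformal mapping, following the work of P\'olya and Schiffer \cite{PS} on fixed membranes of given conformal radius. See Dittmar \cite{D1,D2} for the free membrane.

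In this paper we settle the case $n=\infty$ of (\ref{1.1}), with no assumption on the topology. Both sides of (\ref{1.1}) diverge as $n\to\infty$, but their difference has a limit. The limit is expressed through the {\it Neumann function} $N_\Omega(z,z')$, defined by
$$
-\Delta_{z'}N_\Omega=2\pi\Big(\delta_z-\frac1{|\Omega|}\Big),\qquad
\frac{\pa N_\Omega}{\pa n_{z'}}\Big|_{\pa\Omega}=0,\qquad
\int_\Omega N_\Omega(z,z')\,dA(z')=0.
$$
The {\it Robin function} and its mean value are
\begin{equation}
R_\Omega(z)=\lim_{z'\to z}\big(N_\Omega(z,z')+\log|z-z'|\big),\qquad
T(\Omega)=\frac1{|\Omega|}\int_\Omega R_\Omega\,dA.
\label{1.2}
\end{equation}
Clearly $T(c\Omega)=T(\Omega)+\log c$. For the unit disc,
\begin{equation}
\begin{gathered}
N_\D(w,w')=G(w,w')+\frac{|w|^2+|w'|^2}2-\frac34,\\
G(w,w')=-\log|w-w'|-\log|1-w\overline{w'}|,
\end{gathered}
\label{1.3}
\end{equation}
and therefore $T(\D)=3/4$.

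The number $T(\Omega)$ has a simple probabilistic meaning. Start the reflected Brownian motion with generator $\Delta$ at a uniformly distributed point. Its mean time to reach the disc of radius $r$ about $z$ is $\frac{|\Omega|}{2\pi}\big(\log\frac1r+R_\Omega(z)\big)+o(1)$ as $r\to0$; see \cite{DS,KTW}. Thus $T(\Omega)$ is the shape-dependent term in the time needed to find a small target placed at random. The same invariant appears in the study of the random assignment problem \cite{BC}, where it is computed for a number of domains.

For closed surfaces the corresponding extremal problem is well studied. Morpurgo \cite{Mo} proved that the round metric minimizes the regularized trace of the inverse Laplacian among metrics of given area on the sphere, and Steiner \cite{St} interpreted this through the Robin function. Topology matters there: by Okikiolu's theorem \cite{Ok}, every surface of positive genus carries a metric whose trace is smaller than that of the round sphere. For the regularized Dirichlet trace of a domain we refer to Kalaj \cite{Ka}. We know of no earlier sharp bound for the Neumann trace that covers domains with holes.

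We state the result in two forms, which are equivalent by Lemma \ref{L1} below.

\begin{theorem}\label{Th1}
Every bounded connected planar domain $\Omega$ with $C^\infty$-smooth boundary satisfies
\begin{equation}
T(\Omega)\geq\frac34+\frac12\log\frac{|\Omega|}\pi.
\label{1.4}
\end{equation}
Equality holds only for discs.
\end{theorem}

\begin{theorem}\label{Th2}
For $\Omega$ as in Theorem \ref{Th1},
$$
\sum_{j=1}^\infty\Big(\frac1{\mu_j(\Omega)}-\frac1{\mu_j(\Omega^*)}\Big)\geq0.
$$
The series converges absolutely, and its sum is positive unless $\Omega$ is a disc.
\end{theorem}

The only property of the Euclidean metric that we use is the isoperimetric inequality. For a domain in a Riemannian surface, define $T(\Omega)$ by (\ref{1.2}) with the Riemannian distance in place of $|z-z'|$.

\begin{theorem}\label{Th3}
Let $S$ be a complete simply connected Riemannian surface of non-positive curvature, and let $\Omega\subset S$ be a bounded connected domain with $C^\infty$-smooth boundary. Then (\ref{1.4}) is valid. Equality holds if and only if $\Omega$ is isometric to a Euclidean disc.
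\end{theorem}

The proof begins like Szeg\H{o}'s, with a conformal map normalized by a center of mass condition. In place of the Riemann map we use Koebe's map onto a disc or an annulus with concentric circular slits. The transplanted area density is then not subharmonic, and we keep only the isoperimetric inequality for preimages of concentric circles, in the spirit of Bandle \cite{Ba}. The deficit in that inequality yields a number $X\geq0$. For $X\geq1/56$ the theorem follows from the sharp Moser--Trudinger inequality of Gui and Moradifam \cite{GM}. For $X\leq1/56$ we estimate the angular Fourier modes one by one.

\section{Proof of Theorems \ref{Th1}--\ref{Th3}}

The first lemma is the analog, for domains, of a relation known for closed surfaces \cite{Mo,St}.

\begin{lemma}\label{L1}
For a planar domain $\Omega$ as in Theorem \ref{Th1},
$$
\sum_{j=1}^\infty\Big(\frac1{\mu_j(\Omega)}-\frac1{\mu_j(\Omega^*)}\Big)=\frac{|\Omega|}{2\pi}\big(T(\Omega)-T(\Omega^*)\big),
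$$
and the series converges absolutely.
\end{lemma}

\begin{proof}
Absolute convergence follows from Weyl's law with Courant's remainder \cite[Chapter VI]{CH}, namely $\mu_j=4\pi j/|\Omega|+O(j^{1/2}\log j)$.

Let $p_t$ be the Neumann heat kernel, $k_t$ the heat kernel of the plane, and $d(z)={\rm dist}(z,\pa\Omega)$. The Gaussian upper bound for $p_t$ \cite[Section 3.2]{Da} and the maximum principle in the disc of radius $d(z)$ about $z$ give
$$
|p_t(z,z')-k_t(z,z')|\leq Ct^{-1}e^{-c\,d(z)^2/t}\qquad\big(0<t\leq1,\ |z-z'|\leq d(z)/2\big).
$$
Since $N_\Omega=2\pi\int_0^\infty(p_t-|\Omega|^{-1})\,dt$, we obtain
$$
\frac{R_\Omega(z)}{2\pi}=c_0+\int_0^\infty\Big(p_t(z,z)-\frac1{|\Omega|}-\frac{{\mathbf 1}_{(0,1)}(t)}{4\pi t}\Big)dt
$$
with an absolute constant $c_0$. The integrand belongs to $L^1(\Omega\times(0,\infty))$. Integrate over $\Omega$ and subtract the same formula for $\Omega^*$:
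$$
\frac{|\Omega|}{2\pi}\big(T(\Omega)-T(\Omega^*)\big)=\int_0^\infty\sum_{j=1}^\infty\big(e^{-t\mu_j(\Omega)}-e^{-t\mu_j(\Omega^*)}\big)dt.
$$
Termwise integration is allowed because $\int_0^\infty|e^{-ta}-e^{-tb}|\,dt=|a^{-1}-b^{-1}|$.
\end{proof}

It remains to prove Theorem \ref{Th3}. By scaling we may assume that $|\Omega|=\pi$, and we do so from now on. We have to show that $T(\Omega)\geq3/4$.

The surface $S$ is conformally a disc or a plane. Hence $\Omega$ is conformally equivalent to a subdomain of $\D$ bounded by the unit circle and by disjoint analytic Jordan curves $\Gamma_1,\dots,\Gamma_\ell$, where $\ell\geq0$ \cite[Chapter VII]{Ne}. The unit circle corresponds to the outer boundary curve of $\Omega$ in $S$, and the equivalence is a diffeomorphism of the closures. We use it as a complex coordinate $z$ on $\overline\Omega$. Lengths and the area element $dA$ on $\Omega$ always refer to the metric of $S$.

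\begin{lemma}\label{L2}
There exist a function $\phi$, holomorphic in a neighborhood of $\overline\Omega$, and a number $x_0\in[0,1)$ with the following properties.

{\rm(i)} $\phi$ is injective on $\Omega$. The image $\phi(\Omega)$ lies in $\{x_0\leq|w|^2<1\}$ and contains the circle $|w|^2=x$ for all but finitely many $x\in(x_0,1)$.

{\rm(ii)} $|\phi|=1$ on the outer boundary curve, and $|\phi|$ is a positive constant on each $\Gamma_i$. If $x_0=0$, no curve $\phi(\Gamma_i)$ winds around the origin.

{\rm(iii)} $\displaystyle\int_\Omega\frac{2\phi}{1+|\phi|^2}\,dA=0$.
\end{lemma}

\begin{proof}
For $p\in\overline\D$ put $b_p(z)=(z-p)/(1-\bar pz)$. Solve the Dirichlet problem in $\Omega$ with data $0$ on the unit circle and $-\log|b_p|$ on the curves $\Gamma_i$. The period matrix of the harmonic measures of $\Gamma_1,\dots,\Gamma_\ell$ is non-degenerate. So we can add a unique linear combination of them to make the conjugate function single-valued. This gives a holomorphic function $h_p$, which we normalize to be real at a fixed point of $\Omega$. Set
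$$
\phi_p=b_pe^{h_p},\qquad F(p)=\int_\Omega\frac{2\phi_p}{1+|\phi_p|^2}\,dA.
$$
The boundary data depend continuously on $p\in\overline\D$ in the $L^1$ norm, also when $p$ crosses a curve $\Gamma_i$. Therefore $\phi_p(z)$ is continuous in $p$ for each $z\in\Omega$, and $F$ is continuous on $\overline\D$. For $|p|=1$ we have $b_p\equiv-p$ and $h_p=0$, so $F(p)=-\pi p$. By Brouwer's theorem, $F$ has a zero $p\in\D$.

We may assume that this zero lies on no $\Gamma_i$. Indeed, let $p$ and $p'$ both lie inside $\Gamma_i$. Then $\log(\phi_p/\phi_{p'})$ is single-valued, and its real part is constant on each boundary curve and zero on the outer one. By Green's formula it is an imaginary constant. Thus $|F|$ is constant inside $\Gamma_i$ and, by continuity, on $\Gamma_i$. A zero on $\Gamma_i$ can therefore be replaced by any point inside $\Gamma_i$.

Put $\phi=\phi_p$. Then (iii) holds, the modulus of $\phi$ is constant on each boundary curve, and $\phi$ extends across the boundary by reflection. Let $x_0$ be the value of $|\phi|^2$ on $\Gamma_i$ if $p$ lies inside $\Gamma_i$, and let $x_0=0$ if $p\in\Omega$. Along each boundary curve, $\phi$ has the same winding number about the origin as $b_p$. This proves (ii).

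If $w$ lies on none of the circles that contain the images of the boundary curves, the argument principle shows that $w$ has
$$
{\mathbf 1}_{\{|w|^2<1\}}-{\mathbf 1}_{\{|w|^2<x_0\}}
$$
preimages. This count is non-negative and not identically zero, so $x_0<1$. Since $\phi$ is an open map, (i) follows.
\end{proof}

Let $\lambda=\phi_*(dA/\pi)$. This is a probability measure on $\D$. In the coordinates $w=\sqrt x\,e^{i\theta}$ we write
$$
d\lambda=\rho\,dx\,\frac{d\theta}{2\pi}.
$$
Thus $\rho\circ\phi$ is the inverse square of the conformal factor of $\phi$. The derivative $\phi'$ has finitely many zeros in $\overline\Omega$, all of finite order. Hence $\rho\in L^q(\D)$ for some $q>1$. With $G$ from (\ref{1.3}), define
\begin{equation}
J=\frac12\int\log\rho\,d\lambda-\int\log(1-|w|^2)\,d\lambda-\iint G\,d\lambda\,d\lambda.
\label{2.1}
\end{equation}
All three integrals are finite.

\begin{lemma}\label{L3}
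$T(\Omega)\geq J$.
\end{lemma}

\begin{proof}
For a signed measure $\sigma$ of total mass zero and finite energy, the Dirichlet principle reads
$$
\iint N_\Omega\,d\sigma\,d\sigma=\sup_{u\in C^\infty(\overline\Omega)}\Big(2\int u\,d\sigma-\frac1{2\pi}\int_\Omega|\nabla u|^2dA\Big).
$$
Restrict the supremum to $u=U\circ\phi$ with $U\in C^\infty(\overline\D)$. The Dirichlet integral of $u$ does not exceed that of $U$. By the same principle on $\D$ and by (\ref{1.3}),
\begin{equation}
\iint N_\Omega\,d\sigma\,d\sigma\geq\iint G\,d(\phi_*\sigma)\,d(\phi_*\sigma).
\label{2.2}
\end{equation}
Fix $z\in\Omega$ and put $w=\phi(z)$. Choose $\sigma$ so that $\phi_*\sigma+\lambda$ is the uniform probability measure on the circle of small radius $r$ about $w$. As $r\to0$, the left side of (\ref{2.2}) equals
$$
-\log r-\tfrac12\log\rho(w)+R_\Omega(z)+o(1),
$$
and the right side equals
$$
-\log r-\log(1-|w|^2)-2\int G(w,\cdot)\,d\lambda+\iint G\,d\lambda\,d\lambda+o(1).
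$$
Let $r\to0$ and average over $z$.
\end{proof}

We now separate the radial and angular parts of $\lambda$. Let $m(x)=\lambda\{|w|^2<x\}$. For almost every $x\in(x_0,1)$ put
$$
\nu_x(\theta)=\frac{\rho(\sqrt x\,e^{i\theta})}{m'(x)},\qquad
c_k(x)=\int_0^{2\pi}\nu_xe^{ik\theta}\frac{d\theta}{2\pi},\qquad
\delta(x)=1-\frac{m(x)}{x\,m'(x)}.
$$
Here $\nu_x$ is a probability density with respect to $d\theta/2\pi$, and
\begin{equation}
\delta\,dm=\Big(m'-\frac mx\Big)dx=x\,d\Big(\frac mx\Big)\quad\mbox{on }(0,1).
\label{2.3}
\end{equation}

\begin{lemma}\label{L4}
For almost every $x\in(x_0,1)$ and all $k\geq1$,
\begin{equation}
0\leq\delta(x)<1,\qquad|c_k(x)|^2\leq2\delta(x).
\label{2.4}
\end{equation}
If $\delta=0$ almost everywhere, then $\Omega$ is isometric to $\D$.
\end{lemma}

\begin{proof}
Put $H(x)=\int\sqrt{\nu_x}\,d\theta/2\pi\leq1$. Apart from finitely many $x$, the set $C=\{|\phi|^2=x\}$ is a smooth Jordan curve in $\Omega$ of length $2\pi\sqrt{x\,m'(x)}\,H(x)$. The part of $\Omega$ outside $C$ is connected and adjoins the outer boundary, so $|\phi|^2>x$ there. Hence the region of $S$ enclosed by $C$ contains $\{|\phi|^2<x\}$ and has area at least $\pi m(x)$. The isoperimetric inequality $L^2\geq4\pi A$ holds for Jordan domains in $S$ \cite{BR}. It gives $x\,m'H^2\geq m$, that is,
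\begin{equation}
0<1-\delta\leq H^2\leq1.
\label{2.5}
\end{equation}

Let $a=|c_k(x)|<1$, and choose $\theta_0$ with $\int\nu_x\cos k(\theta-\theta_0)\,d\theta/2\pi=a$. By the Cauchy--Schwarz inequality,
$$
H^2\leq\int\nu_x\big(1-a\cos k(\theta-\theta_0)\big)\frac{d\theta}{2\pi}\cdot
\int\frac1{1-a\cos k(\theta-\theta_0)}\,\frac{d\theta}{2\pi}=\sqrt{1-a^2}.
$$
Therefore $a^2\leq1-(1-\delta)^2\leq2\delta$.

Suppose that $\delta=0$ almost everywhere. Then $m(x)=x$ by (\ref{2.3}), so $x_0=0$. Moreover $\nu_x=1$ by (\ref{2.5}). Thus $\rho=1$, and the conformal factor of $\phi$ equals $1$ on $\overline\Omega$. On a curve $\Gamma_i$ the argument of $\phi$ would then be strictly monotone, contrary to Lemma \ref{L2}(ii). So $\ell=0$, and $\phi$ is an isometry onto $\D$.
\end{proof}

By (\ref{2.3}) and (\ref{2.4}), the ratio $m/x$ is non-decreasing, whence $m(x)\leq x$. Consequently
\begin{equation}
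\int g\,dm\geq\int_0^1g\,dx\quad\mbox{for non-decreasing }g.
\label{2.6}
\end{equation}
For a continuous function $g$ on $[0,1]$ put $\bar g(x)=x^{-1}\int_0^xg$. Since $x\bar g'=g-\bar g$, integration by parts and (\ref{2.3}) give
\begin{equation}
\int g\,dm=\int_0^1g\,dx+\int(g-\bar g)\,\delta\,dm.
\label{2.7}
\end{equation}
The number mentioned in the Introduction is
$$
X=\int x\,\delta(x)\,dm(x).
$$
Taking $g=x^k$ in (\ref{2.7}), we get
\begin{equation}
\int x^kdm=\frac1{k+1}+\frac k{k+1}\int x^k\delta\,dm,\qquad\mbox{in particular}\quad\int x\,dm=\frac{1+X}2.
\label{2.8}
\end{equation}

We first treat large $X$. Let $\omega$ be the normalized area measure on the unit sphere ${\mathbb S}^2\subset{\mathbb R}^3$. Gui and Moradifam \cite{GM} proved the following conjecture of Chang and Yang. If $u\in H^1({\mathbb S}^2)$ and $\int Pe^{u(P)}d\omega(P)=0$, then
\begin{equation}
\log\int e^ud\omega\leq\int u\,d\omega+\frac18\int|\nabla u|^2d\omega.
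\label{2.9}
\end{equation}
We need a dual form of (\ref{2.9}). For a probability measure $\tau=f\omega$ with $f\in L^q$, $q>1$, put
$$
U_\tau(P)=-\int\log|P-P'|\,d\tau(P')+\log2-\frac12,
$$
$$
I(\tau)=\int U_\tau\,d\tau,\qquad\Ent(\tau)=\int\log f\,d\tau.
$$
The function $U_\tau$ is continuous, has mean zero, and satisfies $-\Delta U_\tau=(f-1)/2$. Hence $\int|\nabla U_\tau|^2d\omega=I(\tau)/2$. The logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL} states that $\Ent\geq2I$. The next lemma doubles the constant for balanced measures.

\begin{lemma}\label{L5}
If $\int P\,d\tau(P)=0$, then $\Ent(\tau)\geq4I(\tau)$.
\end{lemma}

\begin{proof}
For $a\in{\mathbb R}^3$ with $|a|<1$, let $\gamma_a$ be the conformal dilation of ${\mathbb S}^2$ with conformal factor
$$
j_a(P)=\frac{\sqrt{1-|a|^2}}{1-a\cdot P}.
$$
If $a\to a_0\in{\mathbb S}^2$, then $\gamma_aP\to-a_0$ for all $P\neq a_0$. Put $\tau_a=(\gamma_a)_*\tau$. From $|\gamma_aP-\gamma_aP'|^2=j_a(P)j_a(P')|P-P'|^2$ we find
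$$
I(\tau_a)=I(\tau)+s,\qquad\Ent(\tau_a)=\Ent(\tau)+2s,\qquad s=-\int\log j_a\,d\tau.
$$
For $a\neq0$, concavity of the logarithm gives
$$
-\log j_a(P)\geq\frac{a\cdot P}{2|a|}\log\frac{1-|a|}{1+|a|}.
$$
The right side has zero integral against $\tau$, so $s\geq0$. Therefore $\Ent(\tau)-4I(\tau)\geq\Ent(\tau_a)-4I(\tau_a)$, and it suffices to prove the inequality for one of the measures $\tau_a$.

We choose $a$ by Hersch's argument \cite{He}. Put $u_a=8U_{\tau_a}$. Then $u_a\circ\gamma_a=8U_\tau-4\log j_a+{\rm const}$. Hence $e^{u_a}\omega$ is a constant multiple of the image of the measure
$$
e^{8U_\tau(P)}(1-a\cdot P)^2d\omega(P)
$$
under $\gamma_a$. Its center of mass depends continuously on $a$ and tends to $-a_0$ as $a\to a_0\in{\mathbb S}^2$. So the center of mass vanishes for some $a$. For this $a$, inequality (\ref{2.9}) gives $\log\int e^{u_a}d\omega\leq4I(\tau_a)$. By Jensen's inequality,
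$$
\Ent(\tau_a)\geq\int u_a\,d\tau_a-\log\int e^{u_a}d\omega\geq8I(\tau_a)-4I(\tau_a).\qedhere
$$
\end{proof}

\begin{lemma}\label{L6}
$J\geq\frac52\log2-1+X$. In particular, $J>3/4$ if $X\geq1/56$.
\end{lemma}

\begin{proof}
Let $\tau$ be the mean of the images of $\lambda$ under the two maps
$$
P_\pm(w)=\frac{\big(2w,\,\pm(1-|w|^2)\big)}{1+|w|^2}\in{\mathbb S}^2.
$$
By Lemma \ref{L2}(iii), the center of mass of $\tau$ is zero. With $x=|w|^2$ and $x'=|w'|^2$, we have
$$
|P_+(w)-P_+(w')|\,|P_+(w)-P_-(w')|=\frac{4|w-w'|\,|1-w\overline{w'}|}{(1+x)(1+x')}.
$$
Also, the density of $\tau$ at $P_\pm(w)$ is $\rho\,(1+x)^2/2$. Therefore
$$
\begin{aligned}
I(\tau)&=\frac12\iint G\,d\lambda\,d\lambda+\int\log(1+x)\,dm-\frac12,\\
\Ent(\tau)&=\int\log\rho\,d\lambda+2\int\log(1+x)\,dm-\log2.
\end{aligned}
$$
Lemma \ref{L5} and (\ref{2.1}) now yield
$$
J\geq\int\log\frac{1+x}{1-x}\,dm-1+\frac12\log2.
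$$
The integrand is the sum of $2x$ and an increasing function, and its integral over $[0,1]$ is $2\log2$. By (\ref{2.6}) and (\ref{2.8}), its integral against $dm$ is at least $2\log2+X$. Finally, $\frac52\log2-1>0.7328$ and $1/56>0.0178$.
\end{proof}

We turn to small $X$. For $k\geq1$ define
$$
K_k(x,y)=\Big(\frac{\min(x,y)}{\max(x,y)}\Big)^{k/2}+(xy)^{k/2},
$$
$$
E_k={\rm Re}\iint K_k(x,y)\,c_k(x)\overline{c_k(y)}\,dm(x)\,dm(y).
$$

\begin{lemma}\label{L7}
With $V(x)=x+x^2/3+x^3/4$,
\begin{equation}
J-\frac34\geq\int V\delta\,dm-\sum_{k=1}^\infty\frac1k\Big(E_k-\frac12\int|c_k|^2dm\Big).
\label{2.10}
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
G(\sqrt x\,e^{i\theta},\sqrt y\,e^{i\theta'})=-\frac12\log\max(x,y)+\sum_{k=1}^\infty\frac1kK_k(x,y)\cos k(\theta-\theta').
$$
By Abel summation, the partial sums are bounded by $C\big(1+\big|\log|e^{i\theta}-e^{i\theta'}|\big|\big)$. Since $\rho\in L^q$, we may integrate termwise. This gives
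\begin{equation}
\begin{aligned}
J={}&\frac12\Big(\int\log m'\,dm-\int_0^1\frac{m^2}x\,dx\Big)-\int\log(1-x)\,dm\\
&+\frac12\int\Big(\int\nu_x\log\nu_x\,\frac{d\theta}{2\pi}\Big)dm-\sum_{k=1}^\infty\frac{E_k}k.
\end{aligned}
\label{2.11}
\end{equation}
We estimate the first three terms.

To begin with, $\int\log m\,dm=-1$ and $\int\log x\,dm=-\int_0^1(m/x)\,dx=-\int(1-\delta)\,dm$. Since $m'=m/(x(1-\delta))$, it follows that
$$
\int\log m'\,dm=\int\Big(\log\frac1{1-\delta}-\delta\Big)dm\geq\frac12\int\delta^2dm.
$$
Next, $\delta\,dm=\big((m'-1)+(x-m)/x\big)dx$ by (\ref{2.3}). Hence $x-m(x)\leq\int_x^1\delta\,dm$. As $\int_0^1(x-m)(m'-1)\,dx=0$, we also get
$$
\int_0^1\frac{(x-m)^2}x\,dx=\int(x-m)\,\delta\,dm\leq\frac12\Big(\int\delta\,dm\Big)^2\leq\frac12\int\delta^2dm.
$$
By (\ref{2.8}), $\int_0^1m\,dx=(1-X)/2$, so that
$$
\int_0^1\frac{m^2}x\,dx=\int_0^1\frac{(x-m)^2}x\,dx+\frac12-X.
$$
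Thus the first term of (\ref{2.11}) is at least $-1/4+X/2$.

Again by (\ref{2.8}), the second term equals $1+\sum_{k\geq1}(k+1)^{-1}\int x^k\delta\,dm$. The first two terms together are therefore at least $3/4+\int V\delta\,dm$.

For the third term we use the Lebedev--Milin inequality (see \cite{OPS}). It states that $\log\int e^u\,d\theta/2\pi\leq\sum_{k\geq1}k|\hat u_k|^2$ for a real function $u$ of mean zero with Fourier coefficients $\hat u_k$. Take $u=2\,{\rm Re}\sum_{k=1}^nk^{-1}\overline{c_k(x)}\,e^{ik\theta}$. Jensen's inequality gives
$$
\int\nu_x\log\nu_x\,\frac{d\theta}{2\pi}\geq\int u\,\nu_x\frac{d\theta}{2\pi}-\log\int e^u\frac{d\theta}{2\pi}\geq\sum_{k=1}^n\frac{|c_k(x)|^2}k.
$$
Letting $n\to\infty$, we arrive at (\ref{2.10}).
\end{proof}

\begin{lemma}\label{L8}
If $X\leq1/56$, then $E_1\leq\frac12\int|c_1|^2dm$.
\end{lemma}

\begin{proof}
Put $\chi(x)=2\sqrt x/(1+x)$ and $d\eta=2\chi(y)(1+y)^{-2}dy$ on $(0,1)$. Then
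$$
\int K_1(x,y)\,d\eta(y)=\frac{1+x}{\sqrt x}\int_0^x\frac{4y\,dy}{(1+y)^3}+\sqrt x\int_x^1\frac{4\,dy}{(1+y)^2}=\chi(x),
$$
and $\int\chi\,d\eta=2/3$. The kernel $K_1(x,y)=e^{-|\log x-\log y|/2}+\sqrt{xy}$ is positive semi-definite. By the Cauchy--Schwarz inequality for the associated form, so is
$$
\widetilde K(x,y)=K_1(x,y)-\frac32\chi(x)\chi(y).
$$
Lemma \ref{L2}(iii) says that $\int\chi c_1\,dm=0$. Hence $K_1$ may be replaced by $\widetilde K$ in the definition of $E_1$. Using $\widetilde K(x,y)^2\leq\widetilde K(x,x)\widetilde K(y,y)$, we obtain
$$
E_1\leq\int\widetilde K(x,x)\,dm\cdot\int|c_1|^2dm.
$$
Since $\chi^2$ is increasing on $[0,1]$, formulas (\ref{2.6}) and (\ref{2.8}) give
$$
\int\widetilde K(x,x)\,dm\leq\frac{3+X}2-6\Big(\log2-\frac12\Big)<0.36.\qedhere
$$
\end{proof}

For $k\geq2$ put
$$
Q_k(x)=\int K_k(x,y)\,dm(y),\qquad W(x)=\sum_{k=2}^\infty\frac2k\Big(Q_k(x)-\frac12\Big)_+.
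$$

\begin{lemma}\label{L9}
If $X\leq1/56$, then $W(x)<V(x)$ for all $x\in(0,1)$.
\end{lemma}

\begin{proof}
The kernels $K_k$ decrease with $k$. Let first $x\leq1/7$. We have $K_2(x,y)\leq\min(1,x/y)+xy$, and the first summand does not increase with $y$. By (\ref{2.6}) and (\ref{2.8}),
$$
Q_k(x)\leq x(1-\log x)+\frac{1+X}2\,x\leq x(1.51-\log x)<0.494.
$$
So $W(x)=0$ in this range.

Let now $x\geq1/7$. Put $q_k(x)=\int_0^1K_k(x,y)\,dy$. Explicitly,
$$
q_2(x)=x-x\log x,\qquad q_k(x)=\frac{4kx-8x^{k/2}}{k^2-4}\quad(k\geq3).
$$
These functions are increasing and concave on $[0,1]$. They decrease with $k$, and $q_k(1)=4/(k+2)$. Apply (\ref{2.7}) to $g(y)=K_k(x,y)$. Since $\bar g\geq0$ and $g(y)\leq(x+1/x)y$, we get
$$
Q_k(x)\leq q_k(x)+\varepsilon(x),\qquad\varepsilon(x)=\frac1{56}\Big(x+\frac1x\Big).
$$
The function $\varepsilon$ decreases on $(0,1]$, and
\begin{equation}
\varepsilon(\tfrac17)<0.1276,\quad\varepsilon(\tfrac15)<0.0929,\quad\varepsilon(\tfrac14)<0.0759,\quad\varepsilon(\tfrac38)<0.0544.
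\label{2.12}
\end{equation}
Furthermore,
$$
q_3(\tfrac15)<0.337,\qquad q_3(\tfrac14)=0.4,\qquad q_4(\tfrac38)<0.407,\qquad q_7(1)<0.4445.
$$
Add these four values, in the order given, to the four values in (\ref{2.12}). Each sum is less than $1/2$.

If $q_2(x)+\varepsilon(x)\leq1/2$, then $W(x)=0$. Otherwise let $j\geq2$ be the largest index with $q_j(x)+\varepsilon(x)>1/2$. The four sums above show that
\begin{equation}
j=2\ \mbox{ on }[\tfrac17,\tfrac14],\qquad j\leq3\ \mbox{ on }[\tfrac14,\tfrac38],\qquad j\leq6\ \mbox{ on }[\tfrac38,1).
\label{2.13}
\end{equation}
By the definition of $j$,
\begin{equation}
V(x)-W(x)\geq F_j(x)-\varepsilon(x)\sum_{k=2}^j\frac2k,\qquad F_j=V-\sum_{k=2}^j\frac2k\Big(q_k-\frac12\Big).
\label{2.14}
\end{equation}

We claim that
\begin{equation}
F_2>0.132,\qquad F_j>0.16\quad(j=3,4,5,6)\qquad\mbox{on }(0,1).
\label{2.15}
\end{equation}
Indeed, $F_2\geq\frac12+x\log x\geq\frac12-e^{-1}$. Also $F_6\geq F_5$, because $q_6\leq1/2$. Each $F_j$ is convex, so it lies above its tangent line at any point $x_j$. The explicit formulas for $q_k$ give the following values, correct to within $10^{-4}$:
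$$
\begin{array}{c|ccc}
j&x_j&F_j(x_j)&F_j'(x_j)\\ \hline
3&0.425&0.1646&0.0062\\
4&0.5&0.1785&0.0257\\
5&0.54&0.2106&0.0018
\end{array}
$$
In each row $F_j'(x_j)>0$ and $F_j(x_j)-x_jF_j'(x_j)>0.16$. This proves (\ref{2.15}).

By (\ref{2.12}) and (\ref{2.13}), the term subtracted from $F_j$ in (\ref{2.14}) is less than
$$
0.1276\ \mbox{ if }j=2,\qquad\tfrac53\cdot0.0759<0.127\ \mbox{ if }j=3,
$$
and less than $2.9\cdot0.0544<0.158$ if $4\leq j\leq6$. Together with (\ref{2.15}), this gives $V(x)>W(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
If $X\geq1/56$, then $T(\Omega)>3/4$ by Lemmas \ref{L3} and \ref{L6}.

Let $X<1/56$. The kernels $K_k$ are symmetric and non-negative, and $2|c_k(x)c_k(y)|\leq|c_k(x)|^2+|c_k(y)|^2$. Therefore $E_k\leq\int Q_k|c_k|^2dm$. With (\ref{2.4}) this gives
$$
\sum_{k=2}^\infty\frac1k\Big(E_k-\frac12\int|c_k|^2dm\Big)\leq\int W\delta\,dm.
$$
Lemmas \ref{L3}, \ref{L7} and \ref{L8} now imply
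$$
T(\Omega)-\frac34\geq\int(V-W)\,\delta\,dm.
$$
By Lemma \ref{L9}, the right side is non-negative, and it vanishes only if $\delta=0$ almost everywhere. In that case $\Omega$ is isometric to $\D$ by Lemma \ref{L4}. Conversely, $T(\D)=3/4$.
\end{proof}

Theorem \ref{Th1} is the case $S={\mathbb R}^2$ of Theorem \ref{Th3}, and Theorem \ref{Th2} follows from it by Lemma \ref{L1}.

\section{Some open questions}

For planar domains of arbitrary connectivity, inequality (\ref{1.1}) is now known for $n=1$ \cite{We}, for $n=2$ \cite{HLT}, and for $n=\infty$. Theorem \ref{Th2} also implies (\ref{1.1}) for all $n\geq n_0(\Omega)$, but it gives no bound for $n_0(\Omega)$.

\begin{conjecture}\label{C1}
Inequality (\ref{1.1}) holds for every $n$ and every bounded connected planar domain with smooth boundary.
\end{conjecture}

Our argument does not reach a fixed finite $n$. The entropy term in (\ref{2.1}) comes from arbitrarily high frequencies, and both parts of the proof depend on it. By the standard majorization argument, the conjecture would imply
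$$
\sum_{j=1}^\infty\mu_j(\Omega)^{-s}\geq\sum_{j=1}^\infty\mu_j(\Omega^*)^{-s}\qquad(s>1).
$$
Theorem \ref{Th2} is the limit of this inequality as $s\to1$. It would be interesting to prove it for all $s>1$ and for domains with holes.

Another question concerns stability. The proof bounds the deficit in (\ref{1.4}) from below in terms of $\delta$, which depends on the map $\phi$. Is the deficit bounded from below by an absolute constant times the square of the Fraenkel asymmetry of $\Omega$, whatever the number of holes?

\begin{thebibliography}{99}

\bibitem{AB} M.\,S. Ashbaugh and R.\,D. Benguria, Universal bounds for the low eigenvalues of Neumann Laplacians in $N$ dimensions, SIAM J. Math. Anal. {\bf 24} (1993), 557--570.

\bibitem{Ba} C. Bandle, {\it Isoperimetric Inequalities and Applications}, Pitman, London, 1980.

\bibitem{BR} E.\,F. Beckenbach and T. Rad\'o, Subharmonic functions and surfaces of negative curvature, Trans. Amer. Math. Soc. {\bf 35} (1933), 662--674.

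\bibitem{BC} D. Benedetto, E. Caglioti, S. Caracciolo, M. D'Achille, G. Sicuro and A. Sportiello, Random assignment problems on $2d$ manifolds, arXiv:2008.01462.

\bibitem{CL} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. {\bf 2} (1992), 90--104.

\bibitem{CH} R. Courant and D. Hilbert, {\it Methods of Mathematical Physics}, Vol. I, Interscience, New York, 1953.

\bibitem{Da} E.\,B. Davies, {\it Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{D1} B. Dittmar, Sums of reciprocal eigenvalues of the Laplacian, Math. Nachr. {\bf 237} (2002), 45--61.

\bibitem{D2} B. Dittmar, Sums of free membrane eigenvalues, J. Anal. Math. {\bf 95} (2005), 323--332.

\bibitem{DS} P.\,G. Doyle and J. Steiner, Spectral invariants and playing hide-and-seek on surfaces, arXiv:1710.09857.

\bibitem{GM} C. Gui and A. Moradifam, The sphere covering inequality and its applications, Invent. Math. {\bf 214} (2018), 1169--1204.

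\bibitem{HLT} Y. He, Y. Li and Q. Tang, A proof of the Ashbaugh--Benguria conjecture for reciprocal sums of Neumann eigenvalues, arXiv:2606.08271.

\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A-B {\bf 270} (1970), A1645--A1648.

\bibitem{Ka} D. Kalaj, Regularized Dirichlet traces: stability of the ball and boundary corrections, arXiv:2612.05982.

\bibitem{KTW} T. Kolokolnikov, M.\,S. Titcombe and M.\,J. Ward, Optimizing the fundamental Neumann eigenvalue for the Laplacian in a domain with small traps, European J. Appl. Math. {\bf 16} (2005), 161--200.

\bibitem{Mo} C. Morpurgo, The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$, Geom. Funct. Anal. {\bf 6} (1996), 146--171.

\bibitem{Ne} Z. Nehari, {\it Conformal Mapping}, McGraw-Hill, New York, 1952.

\bibitem{Ok} K. Okikiolu, A negative mass theorem for surfaces of positive genus, Comm. Math. Phys. {\bf 290} (2009), 1025--1031.

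\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, Extremals of determinants of Laplacians, J. Funct. Anal. {\bf 80} (1988), 148--211.

\bibitem{PS} G. P\'olya and M. Schiffer, Convexity of functionals by transplantation, J. Anal. Math. {\bf 3} (1954), 245--346.

\bibitem{St} J. Steiner, A geometrical mass and its extremal properties for metrics on $S^2$, Duke Math. J. {\bf 129} (2005), 63--86.

\bibitem{Sz} G. Szeg\H{o}, Inequalities for certain eigenvalues of a membrane of given area, J. Rational Mech. Anal. {\bf 3} (1954), 343--356.

\bibitem{We} H.\,F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, J. Rational Mech. Anal. {\bf 5} (1956), 633--636.

\end{thebibliography}

\end{document}
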